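\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\operatorname{GL}}
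\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[Maximal amenable subalgebras from linear groups]{Maximal amenable von Neumann subalgebras arising from subgroups of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutonnet and Carderi gave a sufficient condition, called singularity, for an amenable subgroup $\Lambda<\Gamma$ to yield maximal amenable subalgebras $Q\rtimes\Lambda\subset Q\rtimes\Gamma$. We give a necessary and sufficient condition. It applies to $L\Lambda\subset L\Gamma$ for every countable linear group, and to every trace preserving action of a finitely generated linear group on a finite amenable algebra. It covers non-singular subgroups, and it fails without linearity. We also show that, in an exact group, singularity is equivalent to maximal amenability for all actions simultaneously.
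\end{abstract}

\maketitle

\section*{Introduction}

A von Neumann algebra $A\subset B(H)$ is \emph{amenable} when there is a conditional expectation from $B(H)$ onto $A$. Connes' theorem \cite{Co76} describes these algebras completely, but it remains hard to recognize the maximal ones inside a given algebra. The first example is due to Popa \cite{Po83}: the subalgebra of a free group factor generated by one free generator. After extending this to hyperbolic groups \cite{BC13}, Boutonnet and Carderi raised the general problem in \cite{BC15}.

\begin{question*}
For which maximal amenable subgroups $\Lambda<\Gamma$ is $L\Lambda$ maximal amenable in $L\Gamma$?
\end{question*}

They call an amenable subgroup $\Lambda<\Gamma$ \emph{singular} if there is a compact $\Gamma$-space on which every $\Lambda$-invariant probability measure $\mu$ satisfies $g\mu\perp\mu$ for all $g\notin\Lambda$. Their main theorem says that $Q\rtimes\Lambda$ is then maximal amenable in $Q\rtimes\Gamma$, for every trace preserving action on a finite amenable algebra $Q$.

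Their method led to absorption theorems for free products \cite{Oz15}, for amalgamated free products \cite{BH18}, and recently for hyperbolically embedded subgroups \cite{ACFI26}. Further singular subgroups were found by Jiang and Nowak \cite{JN18}. The work closest to ours is that of Alekseev and Carderi \cite{AC22}, who classified the singular subgroups of arithmetic groups in characteristic zero. For maximal amenability, all these results give sufficient conditions.

In this paper we answer the question for linear groups, over any field. Write $M=Q\rtimes\Gamma$ and $N=Q\rtimes\Lambda$, and let $u_g$, $g\in\Gamma$, be the canonical unitaries.

\begin{defn*}
A \emph{block} is a pair $(\Sigma,p)$, where $\Sigma<\Lambda$ is a subgroup and $p\in Q'\cap N$ is a non-zero projection, such that $u_tpu_t^*=p$ for $t\in\Sigma$ and $pu_tp=0$ for $t\in\Lambda\setminus\Sigma$.
\end{defn*}

The pair $(\Lambda,1)$ is always a block. The subgroup in a block has finite index, since the conjugates of $p$ are orthogonal and have the same trace.

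\begin{letterthm}\label{main}
Let $\Gamma$ be a countable linear group, $\Lambda<\Gamma$ an amenable subgroup, and $\Gamma\curvearrowright(Q,\tau)$ a trace preserving action on a finite amenable von Neumann algebra. Assume that $\Gamma$ is finitely generated or that $Q=\C$. Then $N=Q\rtimes\Lambda$ is maximal amenable in $M=Q\rtimes\Gamma$ if and only if the following two conditions hold.
\begin{enumerate}
\item[(C1)] Every $x\in Q'\cap M$ whose orbit $\{u_txu_t^* : t\in\Lambda\}$ is $\Vert\cdot\Vert_2$-precompact lies in $N$.
\item[(C2)] If $(\Sigma_1,p_1)$ and $(\Sigma_2,p_2)$ are blocks and $g\in\Gamma\setminus\Lambda$ satisfies $p_2u_gp_1\neq0$, then the group $\langle\Sigma_1,g^{-1}\Sigma_2g\rangle$ is not amenable.
\end{enumerate}
\end{letterthm}

Condition (C1) is automatic for free actions on probability spaces. For the block $(\Lambda,1)$, condition (C2) just says that $\Lambda$ is maximal amenable. In most cases the criterion becomes purely group theoretic.

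\begin{lettercor}\label{groupalg}
Let $\Lambda$ be a maximal amenable subgroup of a countable linear group $\Gamma$. Let $C<\Gamma$ consist of the elements with finitely many $\Lambda$-conjugates.
\begin{enumerate}[(1)]
\item If $\Lambda$ is Zariski connected, then $L\Lambda$ is maximal amenable in $L\Gamma$.
\item If $\Lambda$ is ICC or abelian, then $L\Lambda$ is maximal amenable in $L\Gamma$ if and only if $C\subset\Lambda$, that is, if and only if $(L\Lambda)'\cap L\Gamma\subset L\Lambda$.
\item If $\Lambda$ is torsion free, then $L\Lambda$ is maximal amenable in $L\Gamma$ if and only if $C\subset\Lambda$ and every amenable subgroup of $\Gamma$ containing the centralizer $Z_\Lambda(C)$ lies in $\Lambda$.
\end{enumerate}
\end{lettercor}

For example, the stabilizer in $\SL_3(\Z[1/2])$ of an unordered pair of coordinate axes is not singular, yet it gives a maximal amenable subfactor.

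\begin{lettercor}\label{fg}
Let $\Lambda$ be an amenable subgroup of a finitely generated linear group $\Gamma$, and let $\Lambda^0$ be its Zariski identity component.
\begin{enumerate}[(1)]
\item $\Lambda$ is singular if and only if every amenable subgroup of $\Gamma$ containing $\Lambda^0$ lies in $\Lambda$.
\item If $\Lambda$ is maximal amenable, and $\Gamma\curvearrowright Y$ is a free probability measure preserving action such that $\Lambda^0$ is ergodic, then $L^\infty(Y)\rtimes\Lambda$ is maximal amenable in $L^\infty(Y)\rtimes\Gamma$.
\end{enumerate}
\end{lettercor}

Part (1) extends the finitely generated case of the singularity theorem of \cite{AC22} to groups which need not be arithmetic, in any characteristic.

Conditions (C1) and (C2) are necessary in every countable group. One would like them to be always sufficient, but this is false: Proposition \ref{nonlinear} gives a finitely generated counterexample to Corollary \ref{groupalg}(2) without linearity. What does hold far beyond linear groups is the converse of the theorem of Boutonnet and Carderi.

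\begin{letterthm}\label{converse}
For an amenable subgroup $\Lambda$ of a countable exact group $\Gamma$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\Lambda$ is singular in $\Gamma$.
\item $Q\rtimes\Lambda$ is maximal amenable in $Q\rtimes\Gamma$ for every trace preserving action on a finite amenable von Neumann algebra $Q$.
\item $\cR(\Lambda\curvearrowright Y)$ is maximal hyperfinite in $\cR(\Gamma\curvearrowright Y)$ for every free probability measure preserving action $\Gamma\curvearrowright Y$.
\end{enumerate}
\end{letterthm}

We leave two points open: whether finite generation can be dropped in Theorem \ref{main} for general $Q$, and whether exactness can be dropped in Theorem \ref{converse}.

Like \cite{BC15}, we start from a state on a crossed product $C(X)\rtimes_r\Gamma$ that is central for an intermediate amenable algebra $A$. Boutonnet and Carderi exploit the measure that this state induces on $X$. We use the state to define an equivariant map $\Psi:C(X)\to L^2(M)$. When $X$ is a flag variety, the translates of a continuous function form a precompact set in $L^2$, so (C1) forces $\Psi$ to take values in $N$. We then obtain an exact identity
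\[E_A(u_g)\Psi(f)=\Psi(\sigma_gf)E_A(u_g),\]
which is informative even when a measure overlaps its translates. From it we extract two blocks, and we conclude with arguments in the style of Furstenberg \cite{Fu76} and Tits \cite{Ti72}.

\section*{Notations and conventions}

The algebra $Q$ has separable predual. We write $\cZ(P)$ for the center of $P$ and $E_P$ for the trace preserving expectation onto $P\subset M$. The symbol $\sigma_g$ denotes both conjugation by $u_g$ and translation of functions, $\sigma_gf=f(g^{-1}\,\cdot\,)$. We denote by $\cK$ the von Neumann algebra of all $x\in Q'\cap M$ with $\Vert\cdot\Vert_2$-precompact $\Lambda$-orbit, so that (C1) reads $\cK\subset N$. When $Q=\C$ we have $\cK=LC$, with $C$ as in Corollary \ref{groupalg}.

We use the following permanence properties freely. Two commuting amenable algebras generate an amenable algebra. So do an amenable algebra and an amenable group of unitaries normalizing it. An algebra is amenable if it has amenable corners whose central supports cover $1$.

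For $H<\GL_n(k)$, we let $H^0$ be the identity component of $H$ in the Zariski topology. It is normal of finite index, it does not change when $k$ is extended, and it has no proper closed subgroup of finite index. In particular, a matrix, a subspace or a subspace of an $H^0$-subquotient with finite $H^0$-orbit is fixed by $H^0$. For the same reason, if $H^0$ has finite projective image on a subquotient, then it acts there by scalars. Measures on compact spaces are regular Borel measures.

\section{Two obstructions}

In this section $\Gamma$ is any countable group. We prove the ``only if'' part of Theorem \ref{main}. The first lemma is standard.

\begin{lem}\label{corners}
Assume that $N\subset M$ is maximal amenable.
\begin{enumerate}[(i)]
\item For every projection $p\in N$, the algebra $pNp$ is maximal amenable in $pMp$.
\item If $x\in M$ satisfies $x^*Nx\subset N$ and $xNx^*\subset N$, then $x\in N$.
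\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $pNp\subset P\subset pMp$ with $P$ amenable. The span of $N$ and $NPN$ is a $*$-algebra; let $\tilde P$ be its weak closure. If $z$ is the central support of $p$ in $N$, then $p\tilde Pp=P$ and $(1-z)\tilde P=(1-z)N$. So $\tilde P$ is amenable and $P\subset N$.

(ii) Since $|x|\in N$, we may replace $x$ by the partial isometry $v$ in its polar decomposition. Take a projection $c\in\cZ(N)$ and put $w=(1-c)vc$. As $wNw=0$, the span of $N$, $NwN$ and $Nw^*N$ is a $*$-algebra. The corners of its weak closure at $c$ and $1-c$ are $cN$ and $(1-c)N$, so this closure is amenable. Hence $w\in N$, which forces $w=0$.

Thus $v$ commutes with $\cZ(N)$. The projections $e=v^*v$ and $vv^*$ therefore have the same center valued trace in $N$. Choose $v_0\in N$ with $v_0^*v_0=vv^*$ and $v_0v_0^*=e$. Then $v_0v$ is a unitary of $eMe$ normalizing $eNe$. By (i), $v_0v\in N$, and so $v\in N$.
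\end{proof}

The next lemma is a variant of a theorem of H\o egh-Krohn, Landstad and St\o rmer on ergodic actions \cite{HLS81}.

\begin{lem}\label{compact}
Let $\alpha$ be a continuous action of a compact metrizable group $G$ on a finite von Neumann algebra $P$. If $P^G$ is abelian, then $P$ is amenable.
\end{lem}

\begin{proof}
Let $\cH\subset L^2(G)$ be a left invariant subspace of finite dimension $d$, and put $P_\cH=(P\otimes B(\cH))^G$. The expectation $E=\mathrm{id}\otimes\mathrm{tr}$ maps $P_\cH$ into $P^G$. It is an average of $d^2$ unitary conjugations, one of them trivial, so $E-d^{-2}\mathrm{id}$ is completely positive.

Let $(e_{ij})_{i,j\leq r}$ be non-zero matrix units in $P_\cH$. Since $\frac1r[e_{ij}]$ is a projection, the matrix $\frac1r[E(e_{ij})]$ has norm at least $d^{-2}$. Every character of $P^G$ sends this matrix to a positive scalar matrix of trace at most $1/r$. Hence $r\leq d^2$, and $P_\cH$ is of type I.

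Compressing the function $s\mapsto\alpha_s(x)$ to $\cH$ defines a normal unital completely positive map $P\to P_\cH$. Slicing by a unit vector $\xi\in\cH$ then gives the map $x\mapsto\int_G|\xi(s)|^2\alpha_s(x)\,ds$. By the Peter--Weyl theorem, such maps approximate the identity. So $P$ is semidiscrete, hence amenable.
\end{proof}

\begin{prop}\label{necessary}
If $N$ is maximal amenable in $M$, then \emph{(C1)} and \emph{(C2)} hold.
\end{prop}

\begin{proof}
A self-adjoint element of $N'\cap M$ generates with $N$ an amenable algebra, so $N'\cap M=\cZ(N)$. The closure of $\Lambda$ in the automorphism group of $\cK$ is compact, and its fixed point algebra is $N'\cap M$. By Lemma \ref{compact}, $\cK$ is amenable. It commutes with $Q$ and is normalized by $\Lambda$, so $N\vee\cK$ is amenable. This proves (C1).

Let $(\Sigma,p)$ be a block. For $a\in Q$ and $t\in\Lambda\setminus\Sigma$ we have $\tau(pau_t)=\tau(apu_tp)=0$. Hence $p\in Q\rtimes\Sigma$ and $pNp=p(Q\rtimes\Sigma)p$.

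Now take two blocks and $g\notin\Lambda$ such that $H=\langle\Sigma_1,g^{-1}\Sigma_2g\rangle$ is amenable. Put $P=Q\rtimes H$. Lemma \ref{corners}(i) gives
\[p_1Np_1=p_1Pp_1\qquad\text{and}\qquad p_2Np_2=p_2u_gPu_g^*p_2.\]
So $x=p_2u_gp_1$ satisfies $x^*Nx\subset N$ and $xNx^*\subset N$. By Lemma \ref{corners}(ii), $x=E_N(x)=p_2E_N(u_g)p_1=0$. This proves (C2).
\end{proof}

\section{From central states to measures}

Here again $\Gamma$ is arbitrary. The following property is a weak form of tameness. Its relation to discrete spectrum is well known in topological dynamics, see \cite{KL07}.

\begin{defn*}
A compact $\Gamma$-space $X$ is \emph{$L^2$-tame} if $\{\sigma_gf : g\in\Gamma\}$ is precompact in $L^2(X,\mu)$ for all $f\in C(X)$ and all $\mu\in\Prob(X)$.
\end{defn*}

\begin{prop}\label{key}
Let $\Lambda^0$ be a normal subgroup of finite index in $\Lambda$, and let $(X_\iota)$ be a family of $L^2$-tame $\Gamma$-spaces. Assume that \emph{(C1)} holds and that $N$ is not maximal amenable in $M$. Then there are $g\in\Gamma\setminus\Lambda$ and blocks $(\Sigma_1,p_1)$, $(\Sigma_2,p_2)$, with $\Lambda^0\subset\Sigma_i$ and $p_2u_gp_1\neq0$, that have the following property. Put
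\[(H_1,H_1^0)=(\Sigma_1,\Lambda^0),\qquad (H_2,H_2^0)=(g^{-1}\Sigma_2g,\,g^{-1}\Lambda^0g).\]
Then each $X_\iota$ carries a probability measure $\nu$ such that, for $i=1,2$:
\begin{enumerate}[(a)]
\item $\nu$ is absolutely continuous with respect to an $H_i$-invariant probability measure;
\item $\nu(tE)=\nu(E)$ for every $t\in H_i$ and every $H_i^0$-invariant Borel set $E$;
\item if $\Lambda^0$ acts trivially on $\cK$, then $\nu$ is $H_i$-invariant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N\subsetneq A\subset M$ be amenable. As in \cite{BC15}, represent $M$ on $L^2(Q)\otimes\ell^2\Gamma$, and take an $A$-central state $\varphi$ on $B(L^2(Q)\otimes\ell^2\Gamma)$ with $\varphi|_M=\tau$. For $X=X_\iota$, an orbit map $\Gamma\to X$ gives an equivariant $*$-homomorphism $C(X)\to1\otimes\ell^\infty(\Gamma)$, which we suppress from the notation. Then $C(X)$ commutes with $Q$, and $u_gfu_g^*=\sigma_gf$.

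Since $E_A$ is $Q$-linear and $A\neq N$, there is $g\in\Gamma\setminus\Lambda$ such that $y:=E_A(u_g)\neq0$.

\medskip
{\bf Claim 1.} For each $X=X_\iota$ there is a unital positive $\Lambda$-equivariant map $\Psi:C(X)\to\cK$ such that $y\Psi(f)=\Psi(\sigma_gf)y$ for all $f$.

For $x\in M$ we have $|\varphi(fx)|\leq\varphi(|f|^2)^{1/2}\Vert x\Vert_2$. So there is a unique $\Psi(f)\in L^2(M)$ with
\[\varphi(fx)=\tau(\Psi(f)x)\quad(x\in M),\qquad\text{and}\qquad\Vert\Psi(f)\Vert_2\leq\varphi(|f|^2)^{1/2}.\]
Since $\varphi$ is $N$-central, $\Psi(f)$ commutes with $Q$ and $\Psi$ is $\Lambda$-equivariant. As $X$ is $L^2$-tame, the $\Lambda$-orbit of $\Psi(f)$ is precompact. The same holds for its real and imaginary parts. Truncating a self-adjoint element to $[-r,r]$ is a $\Vert\cdot\Vert_2$-contraction that commutes with unitary conjugation. The truncations of these two parts therefore lie in $\cK$. By (C1), $\Psi(f)\in L^2(\cK)\subset L^2(N)$.

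For $0\leq f\leq1$ and $x\in N$, centrality gives
\[\tau(\Psi(f)xx^*)=\varphi(fxx^*)=\varphi(x^*fx)\in[0,\Vert x\Vert_2^2].\]
Hence $0\leq\Psi(f)\leq1$, and $\Psi$ is a unital positive map into $\cK$. Taking adjoints, we also get $\varphi(xf)=\tau(x\Psi(f))$ for all $x\in M$. Now for $a\in A$,
\[\tau(au_g\Psi(f))=\varphi(au_gf)=\varphi(u_gfa)=\varphi(\sigma_g(f)u_ga)=\tau(\Psi(\sigma_gf)u_ga).\]
Thus $E_A(u_g\Psi(f))=E_A(\Psi(\sigma_gf)u_g)$. Since $\Psi$ takes values in $N\subset A$, Claim 1 follows.

\medskip
Let $B\subset\cK$ be the von Neumann algebra generated by the ranges of all these maps, as $\iota$ varies. It is $\Lambda$-invariant. Let $T:B\to\cZ(B)$ be its center valued trace. The maps $\Theta=T\circ\Psi$ are unital, positive and $\Lambda$-equivariant.

\medskip
{\bf Claim 2.} We have $y\Theta(f)=\Theta(\sigma_gf)y$ for all $f$.

Let $\tilde B\subset B\oplus B$ be the von Neumann algebra generated by all pairs $(\Psi(f),\Psi(\sigma_gf))$. These pairs form a self-adjoint set, so $yb=b'y$ for every $(b,b')\in\tilde B$. Both coordinate maps $\tilde B\to B$ are normal and onto, so they intertwine the center valued traces. Therefore $(b,b')\in\tilde B$ implies $(Tb,Tb')\in\tilde B$. This proves Claim 2.

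\medskip
Extend $\Theta$ normally to $C(X)^{**}$, and so to bounded Borel functions. Equivariance and Claim 2 persist by weak$^*$ continuity.

The finite group $\Lambda/\Lambda^0$ acts on the abelian algebra $D=\cZ(B)^{\Lambda^0}$. Realize this action on a standard probability space, choose a measurable transversal for the orbits, and split it according to stabilizers. Taking translates, we write $1$ as a finite sum of projections $p\in D$, each belonging to a block $(\Sigma,p)$ such that $\Lambda^0\subset\Sigma$ and $\Sigma$ acts trivially on $Dp$. Choose two of them with $z:=p_2yp_1\neq0$. Since $z=E_A(p_2u_gp_1)$, we have $p_2u_gp_1\neq0$.

The $p_i$ commute with the range of $\Theta$, so $z\Theta(f)=\Theta(\sigma_gf)z$. We can thus define $\nu\in\Prob(X)$ by either of the two formulas
\[\Vert z\Vert_2^2\,\nu(f)=\tau(z^*z\,\Theta(f))=\tau(zz^*\,\Theta(\sigma_gf)).\]
The measure $\mu=\tau\circ\Theta$ is $\Lambda$-invariant. The first formula gives $\nu\ll\mu$ and the second gives $\nu\ll g^{-1}\mu$. This is (a).

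If $\Theta(f)\in D$ and $t\in\Sigma_1$, then $\Theta(\sigma_tf)p_1=\Theta(f)p_1$, so $\nu(\sigma_tf)=\nu(f)$ by the first formula. Likewise, if $\Theta(\sigma_gf)\in D$ and $t\in g^{-1}\Sigma_2g$, the second formula gives $\nu(\sigma_tf)=\nu(f)$. These remarks apply to the indicator functions in (b), and to all $f$ in the situation of (c).
\end{proof}

\section{Linear groups}

Let $\cF(K)$ be the space of full flags in $K^n$. We will push measures from $\cF(K)$ to projective spaces as follows. Given a non-zero subquotient $W=V''/V'$ of $K^n$ and a flag $F=(F_j)$, let $\pi_W(F)$ be the first non-zero space among the $((F_j\cap V'')+V')/V'$. It is a line, so we get a map $\pi_W:\cF(K)\to\PP(W)$. It satisfies $\pi_{hW}(hF)=h\pi_W(F)$ for $h\in\GL_n(K)$, and it is Borel when $K$ is a local field.

\subsection{Finitely generated groups}

The first two lemmas rest on classical arguments of Gol'dsheid and Margulis \cite{GM89} and of Furstenberg \cite{Fu76}.

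\begin{lem}\label{tameflags}
If $K$ is a local field, then $\cF(K)$ is $L^2$-tame for every $\Gamma<\GL_n(K)$.
\end{lem}

\begin{proof}
Every sequence of injective linear maps $s_j:V_1\to V_2$ between finite dimensional $K$-spaces has a subsequence converging pointwise on $\PP(V_1)$. Indeed, after rescaling and extracting, $s_j\to s\neq0$. This gives convergence outside $\PP(\ker s)$, and we treat $\ker s$ by induction on the dimension. Apply this to the exterior powers of $K^n$. Every sequence in $\Gamma$ then has a subsequence converging pointwise on $\cF(K)$, and dominated convergence concludes.
\end{proof}

\begin{lem}\label{furst}
Let $V$ be a finite dimensional space over a local field. Let $S<\GL(V)$ fix a probability measure $m$ on $\PP(V)$, and let $\nu\ll m$. Let $U\subset V$ be a subspace which is minimal subject to $\nu(\PP(U))>0$. Then $U$ has a finite $S$-orbit. If $U=V$, then $S$ has precompact image in $\PGL(V)$.
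\end{lem}

\begin{proof}
For each subspace $U'$, remove from $\PP(U')$ a countable union of proper projective subspaces of largest possible $m$-measure. Let $m_{U'}$ be the restriction of $m$ to what remains. This measure does not depend on the choice, and it vanishes on proper subspaces of $U'$. The measures $m_{U'}$ are mutually singular and are permuted by $S$. Since $\nu\ll m$ and $U$ is minimal, $m_U\neq0$. So the orbit of $U$ is finite.

Suppose that $U=V$ and that the image of $S$ is not precompact. Then some sequence $s_j\in S$ converges, after rescaling, to a non-zero singular matrix $s$. As $m_V(\PP(\ker s))=0$, the measure $m_V=\lim_js_jm_V$ is carried by the image of $s$. This is absurd.
\end{proof}

We also need the following result of Breuillard and Gelander \cite[Lemma 2.1]{BG07}: \emph{if $I$ is an infinite subset of a finitely generated integral domain $R$, then some embedding of $R$ into a local field makes $I$ unbounded.}

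\begin{prop}\label{twogroups}
Let $R$ be a finitely generated integral domain and let $H_1,H_2<\GL_n(R)$. Assume that for every embedding of $R$ into a local field $K$, some $\nu\in\Prob(\cF(K))$ satisfies \emph{(a)} and \emph{(b)} of Proposition \ref{key} for $i=1,2$, where $H_i^0$ is the Zariski identity component. Then $H=\langle H_1,H_2\rangle$ is virtually solvable.
\end{prop}

\begin{proof}
Let $k$ be an algebraic closure of the fraction field of $R$. If $H^0$ is not solvable, then the $H^0$-module $k^n$ has an irreducible subquotient $W_0=V''/V'$ of dimension at least $2$. The set $\cW$ of translates $hV''/hV'$, $h\in H$, is finite, and its members are absolutely irreducible $H^0$-modules. Note that $H_i^0\subset H^0$.

Enlarge $R$ to a finitely generated ring $R'\subset k$ such that the spaces $hV'$, $hV''$ are defined over its fraction field, and such that $H^0$ acts on each $W\in\cW$ by matrices with entries in $R'$. Apply the result of Breuillard and Gelander to the matrix entries of the conjugation action on $\operatorname{End}(W)$. We obtain:
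\begin{equation}\label{bounded}
\parbox{0.84\textwidth}{A Zariski connected subgroup of $H^0$ whose image in $\PGL(W_K)$ is precompact for every embedding of $R'$ into a local field $K$ acts on $W$ by scalars.}
\end{equation}
For each such embedding, take $\nu$ as in the statement and put $\nu_W=(\pi_{W_K})_*\nu$. By (a), $\nu_W$ is absolutely continuous with respect to an $H_i^0$-invariant probability measure.

\medskip
{\bf Claim 1.} No $\nu_W$ charges a proper subspace of $W_K$.

Among the pairs $(W,U)$ with $U\subset W_K$ and $\nu_W(\PP(U))>0$, let $d$ be the least value of $\dim U$. Fix such a pair with $\dim U=d$, of mass $\delta$. Let $\mathcal E$ be the set of all pairs of dimension $d$ and mass $\delta$. By minimality of $d$, distinct $d$-dimensional subspaces of the same $W_K$ meet in a null set, so $\mathcal E$ is finite.

Let $(W,U)\in\mathcal E$. By Lemma \ref{furst}, $U$ has a finite $H_i^0$-orbit, so it is $H_i^0$-invariant. Applying (b) to $\pi_{W_K}^{-1}(\PP(U))$ shows that $(tW,tU)\in\mathcal E$ for $t\in H_i$. So the finite set $\mathcal E$ is $H$-invariant, and each of its subspaces $U$ is $H^0$-invariant. By irreducibility, $d=\dim W_0$. This proves Claim 1.

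\medskip
{\bf Claim 2.} The measure $\nu_{W_0}$ is $H^0$-invariant.

By Claim 1 and Lemma \ref{furst}, $H_i^0$ has precompact image in $\PGL(W_K)$ for all $W\in\cW$ and all embeddings. By \eqref{bounded}, it acts trivially on $\PP(W_K)$. Hence (b) applies to $\pi_{W_K}^{-1}(E)$ for every Borel set $E\subset\PP(W_K)$. It gives $t\nu_W=\nu_{tW}$ for all $W\in\cW$ and $t\in H_i$, and therefore for all $t\in H$. Claim 2 follows.

\medskip
By the two claims and Lemma \ref{furst}, $H^0$ has precompact image in $\PGL((W_0)_K)$ for every embedding. By \eqref{bounded} it acts on $W_0$ by scalars, contradicting irreducibility.
\end{proof}

\subsection{Arbitrary linear groups}

Without finite generation, we replace the flag varieties over local fields by a space built from polynomial inequalities. We use two known facts.
\begin{itemize}
\item A family of sets with finite Vapnik--Chervonenkis (VC) dimension is totally bounded in $L^2$ of every probability measure \cite{Du78}.
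\item Algebraically closed valued fields are NIP \cite[Appendix A]{Si15}. In particular, for a non-trivial non-archimedean absolute value on an algebraically closed field $k$, the sets $\{x\in k^r : |P(x)|\leq|P'(x)|\}$, with $P,P'$ polynomials of bounded degree, form a family of finite VC dimension.
\end{itemize}
The latter conclusion also holds for archimedean absolute values. In that case the sets have the form $\{F\leq0\}$, with $F$ in a finite dimensional real space of functions.

\begin{prop}\label{definable}
Every countable linear group $\Gamma$ has an $L^2$-tame compact $\Gamma$-space $X$ such that the stabilizer of every probability measure on $X$ is amenable.
\end{prop}

\begin{proof}
Write $\Gamma<\GL_n(k)$ with $k$ countable and algebraically closed. Let $\cD$ be the Boolean algebra generated by the sets $\{\gamma\in\Gamma : |P(\gamma)|\leq|P'(\gamma)|\}$, where $|\cdot|$ runs over the non-trivial absolute values of $k$ and $P,P'$ over the polynomials in the matrix entries. It is invariant under left translation. Let $X$ be its Stone space, so that measures on $X$ are finitely additive measures on $\cD$.

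Left translation preserves degrees, so the translates of each generator of $\cD$ have finite VC dimension. For a given measure, the functions with $L^2$-precompact orbit form a C$^*$-algebra. Hence $X$ is $L^2$-tame.

Let $H<\Gamma$ fix a finitely additive probability measure $m$ on $\cD$. To prove that $H$ is amenable, we may assume that it is finitely generated and Zariski connected. If $H$ is not solvable, it has an irreducible subquotient $W$ of $k^n$ with $\dim W\geq2$.

Some $h\in H$ has two eigenvalues on $W$ whose ratio is not a root of unity. Otherwise, rescale the generators of $H$ into $\SL(W)$. They generate an irreducible group all of whose eigenvalues are roots of unity. These have bounded degree over a finitely generated field, so there are finitely many of them. The group thus has finitely many traces, and it is finite by Burnside's theorem. Then $H$ acts on $W$ by scalars, which is absurd.

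Choose an absolute value on $k$ for which these two eigenvalues have different moduli. It exists by Kronecker's theorem if their ratio is algebraic over $\mathbb Q$, and trivially if the ratio is transcendental; absolute values of subfields extend to $k$. Fix a basis of $W$ and the associated sup norm. For a subspace $U\subset W$ defined by linear forms $\ell_1,\dots,\ell_r$, and for $\varepsilon\in|k^\times|$, put
\[U_\varepsilon=\{[w]\in\PP(W) : |\ell_j(w)|\leq\varepsilon\Vert w\Vert\text{ for all }j\}.\]
Fix a flag $F_0$. The $H$-equivariant map $\gamma\mapsto\pi_W(\gamma F_0)$ is given by polynomials on each of finitely many constructible pieces of $\Gamma$. So the preimage of $U_\varepsilon$ lies in $\cD$, and we denote its measure by $m(U_\varepsilon)$. Put $m^*(U)=\inf_\varepsilon m(U_\varepsilon)$. This number depends neither on the forms $\ell_j$ nor on the basis, so $m^*$ is $H$-invariant.

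Let $d$ be the least dimension of a subspace with $m^*(U)>0$. The set $U_\varepsilon\cap U'_\varepsilon$ equals $(U\cap U')_\varepsilon$ for the union of the two systems of forms. Therefore $\sum_{\dim U=d}m^*(U)\leq1$. So a $d$-dimensional subspace with $m^*(U)>0$ has a finite $H$-orbit, and equals $W$. In other words, $m^*$ vanishes on proper subspaces.

Write $W=W^+\oplus W^-$, where $W^+$ is the sum of the generalized eigenspaces of $h$ of largest modulus and $W^-$ is the sum of the others. Both are proper. A large power of $h$ maps the complement of $W^-_\varepsilon$ into $W^+_\varepsilon$. Hence $m(W^+_\varepsilon)+m(W^-_\varepsilon)\geq1$ for all $\varepsilon$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Necessity is Proposition \ref{necessary}. Conversely, assume that (C1) holds and that $N$ is not maximal amenable. We apply Proposition \ref{key}, with $\Lambda^0$ the Zariski identity component of $\Lambda$. The groups $H_i^0$ appearing there are then the Zariski identity components of the $H_i$.

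If $\Gamma$ is finitely generated, then $\Gamma<\GL_n(R)$ for a finitely generated integral domain $R$. We use the spaces $\cF(K)$, for all embeddings of $R$ into local fields. They are $L^2$-tame by Lemma \ref{tameflags}. Proposition \ref{twogroups} shows that $\langle H_1,H_2\rangle$ is amenable.

If $Q=\C$, we use the space $X$ of Proposition \ref{definable}. The group $\Lambda^0$ centralizes $C$, so it acts trivially on $\cK=LC$. By (c), the group $\langle H_1,H_2\rangle$ fixes a probability measure on $X$, so it is amenable.

In both cases (C2) fails, for blocks whose subgroups contain $\Lambda^0$. \qed

\section{Examples}

\subsection{Group theoretic criteria}

\begin{lem}\label{easy}
Let $\Sigma<\Lambda$, and assume that every amenable subgroup of $\Gamma$ containing $\Sigma$ lies in $\Lambda$. If $\langle\Sigma,g^{-1}\Sigma g\rangle$ is amenable, then $g\in\Lambda$.
\end{lem}

\begin{proof}
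We have $g^{-1}\Sigma g\subset\Lambda$. So the amenable group $g\Lambda g^{-1}$ contains $\Sigma$, and it lies in $\Lambda$. The same argument applies to $g^{-1}$. Hence $g$ normalizes $\Lambda$, the group $\langle\Lambda,g\rangle$ is amenable, and $g\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groupalg}]
Condition (C1) says that $C\subset\Lambda$. If $\Lambda$ is Zariski connected, then $C$ centralizes $\Lambda$, and $C\subset\Lambda$ by maximality. So we may assume $C\subset\Lambda$ in all three parts.

Put $\Lambda_1=Z_\Lambda(C)$, which contains $\Lambda^0$. For any block $(\Sigma,p)$, the projection $p$ has a finite orbit, so $p\in LC$ and $\Lambda_1\subset\Sigma$. By Lemma \ref{easy}, (C2) holds as soon as every amenable subgroup containing $\Lambda_1$ lies in $\Lambda$. This proves the ``if'' part of (3). It also proves (1) and (2), where $\Lambda_1=\Lambda$.

Assume now that $\Lambda$ is torsion free. The center of $C$ has finite index, so $[C,C]$ is finite by Schur's theorem, and $C$ is abelian. Its dual $\widehat C$ is connected, so its proper closed subgroups are Haar null. The finite group $\Lambda/\Lambda_1$ acts faithfully on $C$, hence essentially freely on $\widehat C$. Thus $1$ is a finite sum of projections $p$ such that $(\Lambda_1,p)$ is a block. If an amenable group contains $\Lambda_1$ and some $g\notin\Lambda$, then $p_2u_gp_1\neq0$ for two of these projections, and (C2) fails.
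\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
(1) Suppose that an amenable group $H$ contains $\Lambda^0$ and some $g\notin\Lambda$. On any compact $\Gamma$-space, take an $H$-invariant probability measure $m$, and let $\mu$ be its average over $\Lambda/\Lambda^0$. Both $\mu$ and $g\mu$ dominate a multiple of $m$. So $\Lambda$ is not singular.

Conversely, suppose that $\Lambda$ is not singular. Then there are a $\Lambda$-invariant $\mu\in\Prob(\beta\Gamma)$ and $g\notin\Lambda$ with $\mu\wedge g^{-1}\mu\neq0$. Normalize this measure and push it to each $\cF(K)$ by an orbit map. The result satisfies (a) for $H_1=\Lambda^0$ and $H_2=g^{-1}\Lambda^0g$, and (b) is trivial for these connected groups. By Proposition \ref{twogroups}, $\langle\Lambda^0,g^{-1}\Lambda^0g\rangle$ is amenable. By Lemma \ref{easy}, some amenable group containing $\Lambda^0$ is not contained in $\Lambda$.

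(2) Freeness gives $Q'\cap M=Q$, so (C1) holds. By ergodicity, $(\Lambda,1)$ is the only block whose subgroup contains $\Lambda^0$. The proof of Theorem \ref{main} uses (C2) only for such blocks, and Lemma \ref{easy} with $\Sigma=\Lambda$ verifies it.
\end{proof}

\subsection{Stabilizers of two axes}

Two closely related subgroups show both sides of the criterion.

\begin{prop}
For $n\in\{2,3\}$, let $\Gamma=\SL_n(\Z[1/2])$ and let $\Lambda$ be the stabilizer of the unordered pair of lines $\{\langle e_1\rangle,\langle e_2\rangle\}$. Then $\Lambda$ is maximal amenable and not singular, and $(L\Lambda)'\cap L\Gamma\subset L\Lambda$.
\begin{enumerate}[(i)]
\item If $n=3$, then $L\Lambda$ is a maximal amenable subfactor of $L\Gamma$.
\item If $n=2$, then $L\Lambda$ is not maximal amenable in $L\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Lambda^0$ is the stabilizer of both lines, and it fixes no other line over $\overline{\mathbb Q}$. If $H\supset\Lambda$ is amenable, then $H^0$ fixes a line by the Tits alternative and the Lie--Kolchin theorem. The set of lines fixed by $H^0$ is $H$-invariant and contained in our pair, whose members are exchanged by $\Lambda$. So it is the whole pair, and $H=\Lambda$. Since $\Lambda^0$ is contained in the upper triangular subgroup, $\Lambda$ is not singular by Corollary \ref{fg}(1).

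The group $C$ is the centralizer of $\Lambda^0$. For $n=3$ it is trivial, and Corollary \ref{groupalg}(2) gives (i). For $n=2$ it is the diagonal group $\Lambda^0$, and $\Lambda/\Lambda^0$ acts on $\widehat C$ by inversion, essentially freely. We get two blocks $(\Lambda^0,p)$ and $(\Lambda^0,1-p)$. Condition (C2) then fails for any non-trivial upper triangular unipotent $g$.
\end{proof}

\subsection{A non-linear group}

\begin{prop}\label{nonlinear}
There are a finitely generated group $\Gamma$ and a maximal amenable subgroup $\Lambda$ such that $(L\Lambda)'\cap L\Gamma=\C$ and $L\Lambda$ is not maximal amenable in $L\Gamma$. In particular, \emph{(C1)} and \emph{(C2)} are not sufficient for general groups.
\end{prop}

\begin{proof}
Let $G$ be the right-angled Artin group with generators $g_j$, $j\in\Z$, in which $g_i$ and $g_j$ commute when $|i-j|\geq2$. Let $B=\bigoplus_\Z\Z/2\Z$. With $\Z$ acting by the shift, put
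\[\Gamma=(B\times G)\rtimes\Z,\qquad\Lambda=B\rtimes\Z.\]
The group $\Gamma$ has three generators. Every non-trivial element has infinitely many $\Lambda$-conjugates: conjugate by $B$ if the element lies in $\Z$, and by $\Z$ otherwise. So $(L\Lambda)'\cap L\Gamma=\C$, condition (C1) holds, and $(\Lambda,1)$ is the only block.

An intermediate subgroup has the form $(B\times G_1)\rtimes\Z$, with $G_1<G$ shift invariant. Suppose that $G_1$ contains some $w\neq e$. Let $j$ be the largest index in a reduced word for $w$, and let $w'$ be the shift of $w$ whose least index is $j+1$. Both $ww'$ and $w'w$ are reduced, and the non-commuting letters $g_j$, $g_{j+1}$ appear in them in opposite orders. So $w$ and $w'$ do not commute. By Baudisch's theorem \cite{Ba81}, two non-commuting elements of a right-angled Artin group generate a free group of rank two. Hence $\Lambda$ is maximal amenable, and (C2) holds by Lemma \ref{easy}.

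Identify $LB$ with $L^\infty(\{0,1\}^\Z)$, and let $e_j$ be the indicator of $\{x_j=1,\ x_{j+1}=0\}$. Then $e_je_{j+1}=0$. So the elements $e_ju_{g_j}$ commute with one another, with one another's adjoints, and with $LB$. Together with $LB$, they generate a shift invariant abelian algebra. This algebra and $L\Z$ generate an amenable algebra strictly containing $L\Lambda$.
\end{proof}

\section{Singularity as a necessary condition}

We now prove Theorem \ref{converse}. The implication (1)$\Rightarrow$(2) is the theorem of Boutonnet and Carderi. The implication (2)$\Rightarrow$(3) follows by taking $Q=L^\infty(Y)$, since an intermediate hyperfinite relation gives an intermediate amenable algebra.

For the remaining implication, we sample a point from each translate of a measure $\mu$, in such a way that overlapping translates have a chance to give the same point. Doing this with a Poisson process is a known device, called correlated sampling; see \cite{AS19}. Our equivariant version is close to the ideal Poisson--Voronoi tessellations of \cite{FMW23}. A related use of exactness appears in \cite{JMPW25}.

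\begin{proof}[Proof of (3)$\Rightarrow$(1)]
Since $\Gamma$ is exact, it acts topologically amenably on a compact metrizable space $X$ \cite[Chapter 5]{BO08}. That is, there are continuous maps $\eta_j:X\to\Prob(\Gamma)$ with $\Vert\eta_j(\gamma x)-\gamma\eta_j(x)\Vert_1\to0$ for all $\gamma$ and $x$. Assume that $\Lambda$ is not singular. Then there are a $\Lambda$-invariant $\mu\in\Prob(X)$ and $g\notin\Lambda$ such that $\mu$ and $g^{-1}\mu$ are not mutually singular.

Let $\nu$ be a convex combination, with positive weights, of all the translates $\gamma\mu$, and put $\rho_\gamma=d(\gamma\mu)/d\nu$. The Maharam extension $\tilde X=X\times(0,\infty)$ carries the action
\[\gamma(x,s)=\Big(\gamma x,\ s\,\frac{d(\gamma\nu)}{d\nu}(\gamma x)\Big),\]
which preserves $m=\nu\otimes\mathrm{Leb}$. Put $\ell(x,s)=s/\rho_e(x)\in(0,\infty]$. By the chain rule,
\[\ell(\gamma^{-1}(x,s))=s/\rho_\gamma(x)\]
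almost everywhere. In particular $\ell$ is $\Lambda$-invariant. Also $m(\{\ell\leq r\})=r$ for all $r>0$.

Let $\Omega$ be the probability space of the Poisson process on $(\tilde X,m)$, and let $Y=\Omega\times[0,1]^\Gamma$. The diagonal action on $Y$ is free and preserves the probability measure. Almost every Poisson configuration has a unique point at which $\ell$ is minimal. This defines a $\Lambda$-equivariant map $\pi:Y\to\tilde X$. Consider the equivalence relation
\[\cS=\{(\gamma y,y) : \pi(\gamma y)=\gamma\pi(y)\}.\]
It lies between $\cR(\Lambda\curvearrowright Y)$ and $\cR(\Gamma\curvearrowright Y)$.

\medskip
{\bf Claim 1.} The relation $\cS$ is strictly larger than $\cR(\Lambda\curvearrowright Y)$.

The set $D=\{\ell\leq1\}$ has measure $1$, and $m(D\cap g^{-1}D)=\int\min(\rho_e,\rho_{g^{-1}})\,d\nu>0$. So with positive probability, the configuration of $y$ has exactly one point $\xi$ in $D\cup g^{-1}D$, and $\xi\in D\cap g^{-1}D$. On this event $\pi(y)=\xi$ and $\pi(gy)=g\xi$, so $(gy,y)\in\cS$. Since the action is free and $g\notin\Lambda$, Claim 1 follows.

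\medskip
{\bf Claim 2.} The relation $\cS$ is hyperfinite.

Let $x(y)\in X$ be the first coordinate of $\pi(y)$. Define probability measures on the $\Gamma$-orbit of $y$ by
\[\theta_j^y=\sum_{h\in\Gamma}\eta_j(x(y))(h)\,\delta_{h^{-1}y}.\]
If $(\gamma y,y)\in\cS$, then $x(\gamma y)=\gamma x(y)$, and
\[\Vert\theta_j^{\gamma y}-\theta_j^y\Vert_1=\Vert\eta_j(\gamma x(y))-\gamma\eta_j(x(y))\Vert_1\to0.\]
Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. For $w\in\Gamma y$, let $r_y(w)$ be the first point among $\gamma_1w,\gamma_2w,\dots$ that lies in the $\cS$-class of $y$. The map $r_y$ depends only on this class. So the measures $(r_y)_*\theta_j^y$ are carried by the $\cS$-class of $y$ and are asymptotically $\cS$-invariant. Thus $\cS$ is amenable, and it is hyperfinite by the Connes--Feldman--Weiss theorem \cite{CFW81}.

\medskip
The two claims show that (3) fails for $Y$.
\end{proof}

\end{document}
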